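\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Dim}{\mathscr{D}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spin}{Spin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{problem}{Open Problem}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Unreasonable Slightness in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

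\begin{abstract}
We consider the groups $SL(2,\OO)$ acting on hyperbolic $\Dim$-space, where $\OO$ is any $*$-order of a definite, rational Clifford algebra. We show that the subgroup $\EE$ generated by triangular matrices is the whole group if $\OO$ is semi-Euclidean, and is otherwise infinite-index and non-normal. This extends a theorem of Sheydvasser from $\Dim \leq 5$ to all dimensions. The first alternative occurs exactly for $\Dim \leq 17$. We also show that $\EE$ is its own commensurator apart from fourteen exceptional types of lattice, and its own normalizer apart from three. All of these exceptions occur.
\end{abstract}

\maketitle

\section{Introduction:}

In 2021, Sheydvasser \cite{She} proved a dichotomy for three families of arithmetic groups $SL(2,\OO)$, acting on the hyperbolic spaces $\HH^3$, $\HH^4$, and $\HH^5$. Either the order $\OO$ is semi-Euclidean and the triangular matrices generate the group, or they generate an infinite-index, non-normal subgroup. The first open problem of that paper asks whether this ``unreasonable slightness" has a counterpart in every dimension. We show that it does, and we find exactly where the first alternative stops.

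\begin{theorem}\label{thm: main}
Let $\Dim = n + 1 \geq 2$. Let $\Alg$ be a definite, rational Clifford algebra with an $n$-dimensional space of vectors, and let $\OO$ be any $*$-order of $\Alg$. Let $\Lambda$ be the lattice of vectors in $\OO$, and $\mu(\Lambda)$ its covering radius. Let $\Gamma = SL(2,\OO)$, and write $\EE$ for the subgroup that its triangular matrices generate. Then one of two things happens.
    \begin{enumerate}
        \item $\mu(\Lambda) \leq 1$; $\OO$ is semi-Euclidean with respect to the norm; $\Gamma = \EE$.
        \item $\mu(\Lambda) > 1$; $\OO$ is not semi-Euclidean; $\EE$ has infinite index in $\Gamma$ and is not normal.
    \end{enumerate}
Orders of the first kind exist if and only if $\Dim \leq 17$, and they fall into finitely many isomorphism classes.
\end{theorem}

\begin{remark}
The terms are defined in Sections \ref{section: definitions} and \ref{section: semi-Euclidean}. The groups of \cite{She} are those with $n = 2$ or $3$, together with some of those with $n = 4$. We do not assume that $\OO$ is maximal, or generated by vectors, or closed under conjugation.
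\end{remark}

We deduce the dichotomy from a stronger statement, which is the optimal form of the word ``non-normal." The unit vectors in $\Lambda$ form a root system $R$, and we write $\tau = [\Lambda : \ZZ R]$.

\begin{theorem}\label{thm: commensurator}
With the same notation, $\EE$ has finite index in its commensurator in $\Gamma$. Moreover:
    \begin{enumerate}
        \item $\EE$ is its own commensurator in $\Gamma$ unless $(R,\tau)$ is one of the fourteen pairs in Table \ref{tab: exceptions}. In particular, this holds whenever $\Dim \leq 17$ or $\Dim \geq 22$.
        \item $\EE$ is its own normalizer in $\Gamma$ unless $(R,\tau)$ is $(E_6^3,3)$, $(A_2^9,27)$, or $(A_4^5,25)$. In these cases it has index at most $2$ in its normalizer.
    \end{enumerate}
In both statements, every listed pair is an exception for some order.
\end{theorem}

\begin{table}[ht]
    \centering\small
    \begin{tabular}{c|l|c|l|l}
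    $\Dim$ & $R$ & $\tau$ & glue & diagram \\ \hline
    18 & $D_{10}E_7$ & 2 & $[11]$ & $18$-cycle, three evenly spaced leaves \\
       & $A_{11}E_6$ & 3 & $[41]$ & $K_4$, edges cut in four \\
       & $A_7D_5^2$ & 4 & $[211]$ & three linked octagons \\ \hline
    19 & $E_6^3$ & 3 & $[111]$ & $K_{3,3}$, edges cut in three \\
       & $A_{11}D_7$ & 4 & $[31]$ & $K_{3,3}$, edges cut in three \\
       & $D_6^3$ & 4 & $[123],[231]$ & Petersen graph, edges cut in two \\
       & $A_9^2$ & 5 & $[24]$ & Petersen graph, edges cut in two \\
       & $A_6^3$ & 7 & $[124]$ & Coxeter graph \\
       & $A_3^6$ & 16 & $[101112],[011321]$ & QP-graph \\
       & $A_2^9$ & 27 & affine functions on $\FF_3^2$ & two sets of nine triangles \\ \hline
    20 & $A_7^2D_5$ & 8 & $[131]$ & Tutte--Coxeter graph \\
       & $A_5^3D_4$ & 12 & $[2220],[3301],[3032]$ & odd graph $O_4$ \\ \hline
    21 & $A_5^4$ & 18 & $[0222],[2024],[3333]$ & incidence graph of $\mathbb{P}^2(\FF_4)$ \\
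       & $A_4^5$ & 25 & affine functions on $\FF_5$ & Hoffman--Singleton graph
    \end{tabular}
    \medskip
    \caption{The exceptional pairs $(R,\tau)$. The last two columns give a lattice realizing each pair, in the notation of \cite[Chapter 4]{CS}, and its Coxeter diagram.}
    \label{tab: exceptions}
\end{table}

The earlier results are as follows.
    \begin{itemize}
        \item For $\Dim = 3$, Cohn \cite{Cohn} and Dennis \cite{Dennis} determined when $\Gamma = \EE$. Nica \cite{Nica}, with a correction in \cite{She16}, showed that $\EE$ is otherwise infinite-index and non-normal. Martin \cite{Martin} showed that it is its own normalizer.
        \item For $\Dim = 4$, and for quaternion orders with $\Dim = 5$, the dichotomy is the main theorem of \cite{She}.
        \item In general dimension, the groups were studied by Elstrodt, Grunewald, and Mennicke \cite{EGM}, and by Dupuy, Hilado, Ingalls, and Logan \cite{DHIL}, who give a Euclidean algorithm when the covering radius is small.
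    \end{itemize}

Like \cite{She}, we begin with the group generated by reflections in the unit spheres centered on $\Lambda$. This shows quickly that $\EE$ has finite index exactly when $\mu(\Lambda) \leq 1$. The difficulty is to prove that the index is $1$ when $\mu(\Lambda) = 1$, which is done in \cite{She} by listing the orders. We show instead that any element outside $\EE$ that commensurates it gives a symmetry of a Coxeter diagram that moves the cusp at infinity. We then classify the diagrams with such a symmetry. There are seventeen types, and the spinor norm rules out the three with $\Dim = 17$.

The reduction of roots by height is Conway's \cite[Chapter 27]{CS}; see also \cite{Allcock, Nebe}. The diagrams are organized in the same way as the fiber components and sections of an elliptic K3 surface. We claim no novelty for the graphs themselves, many of which occur in \cite{Borcherds, Shimada, Vinberg83}. The bound $\Dim \leq 17$ uses classifications of hyperbolic lattices by Nikulin \cite{Nikulin} and by Brandhorst and Mezzedimi \cite{BM}. We do not tabulate the semi-Euclidean orders, and we return to this in Section \ref{section: open questions}.

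\section{Basic Definitions:}\label{section: definitions}

For the facts about Clifford algebras recalled here, see \cite{EGM, DHIL}. A \emph{definite, rational Clifford algebra} $\Alg$ is the $2^{n-1}$-dimensional algebra generated over $\QQ$ by anticommuting elements $i_1,\ldots,i_{n-1}$ whose squares are negative rational numbers. Its \emph{vectors} are the elements of $V = \QQ + \QQ i_1 + \ldots + \QQ i_{n-1}$. There are two commuting anti-involutions, given by $i_k^* = i_k$ and $\overline{i_k} = -i_k$.

A \emph{Clifford number} is a product of elements of $V_\RR = V \otimes \RR$. On Clifford numbers, $|c|^2 = c\overline{c}$ is real and multiplicative. If $c \neq 0$, then $x \mapsto c^*xc$ is a similarity of $V_\RR$ with ratio $|c|^2$, and $cd^* \in V_\RR$ if and only if $c^{-1}d \in V_\RR$. For vectors, we put
    \begin{align*}
        (x,y) = x\overline{y} + y\overline{x}, \qquad \text{so that} \qquad (x,x) = 2|x|^2.
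    \end{align*}
For any vector $y$ and unit vector $u$, it follows that
    \begin{align}\label{eq: sandwich}
        uyu = (y,\overline{u})u - \overline{y}.
    \end{align}

A \emph{$*$-order} is an order $\OO$ of $\Alg$ with $\OO^* = \OO$. By integrality, $|c|^2 \in \ZZ$ for every Clifford number $c \in \OO$. So $\Lambda = \OO \cap V$ is an even lattice, it is closed under conjugation, and its roots are its unit vectors. Distances, and in particular $\mu(\Lambda)$, are measured by $|\cdot|$.

Conversely, take any positive definite even lattice $\Lambda$ with a root, and call that root $1$. Then $\Lambda$ lies in the space of vectors of the Clifford algebra of $1^\perp$. If $1,\lambda_1,\ldots,\lambda_{n-1}$ is a basis of $\Lambda$, the relation $x^2 = (x,1)x - |x|^2$ shows that the increasing products of the $\lambda_i$ are a basis of the ring $\ZZ[\Lambda]$. Thus $\ZZ[\Lambda]$ is a $*$-order whose lattice of vectors is $\Lambda$.

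The group $SL(2,\OO)$ consists of the matrices $\smat{a}{b}{c}{d}$ whose entries are Clifford numbers in $\OO$ with $ab^*, cd^* \in V$ and $ad^* - bc^* = 1$. It acts on $\partial\HH^{\Dim} = V_\RR \cup \{\infty\}$ by $z \mapsto (az + b)(cz + d)^{-1}$, with kernel $\pm 1$. It is arithmetic, so its image is a lattice.

\begin{remark}
If $n = 2$, then $\Alg$ is an imaginary quadratic field. If $n = 3$, it is a quaternion algebra and $*$ is an orthogonal involution. For an order $\OO_B$ of a definite quaternion algebra $B$, take $n = 4$, $\Alg = B \times B$, $V = \{(x,\overline{x})\}$, and $\OO = \OO_B \times \OO_B$. The first projection then identifies $\Gamma$ with $SL(2,\OO_B)$.
\end{remark}

We also need the Lorentzian model. Let $L = \Lambda \oplus \ZZ \oplus \ZZ$, with the quadratic form $q(x,a,b) = |x|^2 - ab$ and the bilinear form satisfying $(y,y) = 2q(y)$. The point $\infty$ corresponds to the isotropic vector $e = (0,0,1)$, and $z \in V_\RR$ corresponds to $e_z = (z,1,|z|^2)$. The \emph{height} of $y = (x,a,b)$ is $a = -(y,e)$. Let $O^+(L)$ be the group of isometries of $L$ preserving the half of the light cone that contains $e$.

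A matrix $\gamma \in SL(2,\Alg)$ acts on $L_\QQ$ by
    \begin{align*}
        \begin{pmatrix} b & x \\ \overline{x} & a \end{pmatrix} \mapsto \gamma \begin{pmatrix} b & x \\ \overline{x} & a \end{pmatrix} \overline{\gamma}^{\,T}.
    \end{align*}
This is the usual action of the spin group, under the isomorphism $\Spin(L_\QQ) \cong SL(2,\Alg)$ defined on the even Clifford algebra by
    \begin{align}\label{eq: spin}
        (x,a,b)\cdot(x',a',b') \mapsto \begin{pmatrix} x & -b \\ a & -\overline{x} \end{pmatrix}\begin{pmatrix} \overline{x'} & -b' \\ a' & -x' \end{pmatrix}.
    \end{align}
Let $\theta$ be the spinor norm, which sends the reflection $s_y$ to $q(y) \in \QQ^\times/\QQ^{\times 2}$. It is trivial on $\Gamma$. It is also trivial on reflections in \emph{roots}, meaning vectors $r \in L$ with $q(r) = 1$. Note that we do not know that $\Gamma$ preserves $L$, since $\OO$ need not be closed under conjugation.

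\begin{lemma}\label{lem: lifting}
If $g \in O^+(L)$ has determinant $1$ and acts trivially on the discriminant group $L^\vee/L$, then $g$ is induced by an element of $SL(2,\ZZ[\Lambda])$.
\end{lemma}

\begin{proof}
This is standard. Embed $L$ primitively in a sum $M$ of hyperbolic planes, and extend $g$ to $M$ by the identity on $L^\perp$. The Clifford algebra $C(M)$ is a matrix ring over $\ZZ$, so $g$ acts on it as conjugation by a unit $\tilde{g}$. Writing $g$ as a product of reflections of $L_\QQ$, we see that $\tilde{g}$ is a rational multiple of a product of an even number of vectors in $L_\QQ$. Therefore $\tilde{g} \in C(M) \cap C^+(L_\QQ) = C^+(L)$. Its norm is a unit of $\ZZ$, and is positive because $g \in O^+(L)$. Now apply \eqref{eq: spin}.
\end{proof}

\section{Semi-Euclidean Orders:}\label{section: semi-Euclidean}

We carry the definition of \cite{She} over to Clifford numbers.

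\begin{definition}
A \emph{coprime pair} is a pair $(c,d)$ of Clifford numbers in $\OO$ with $cd^* \in V$ and $c\OO + d\OO = \OO$. We call $\OO$ \emph{semi-Euclidean} with respect to a function $\Phi$ from $\OO$ to a well-ordered set if every coprime pair with $c \neq 0$ satisfies $\Phi(d - c\lambda) < \Phi(c)$ for some $\lambda \in \Lambda$.
\end{definition}

\begin{lemma}\label{lem: algorithm}
If $\OO$ is semi-Euclidean, then $\Gamma = \EE$.
\end{lemma}

\begin{proof}
The bottom row $(c,d)$ of an element of $\Gamma$ is a coprime pair. Multiplying on the right by $\smat{1}{-\lambda}{0}{1}\smat{0}{-1}{1}{0} \in \EE$ replaces it by $(d - c\lambda, -c)$. So we can decrease $\Phi(c)$ until $c = 0$.
\end{proof}

Division with respect to the norm succeeds when $c^{-1}d$ is at distance less than $1$ from $\Lambda$. The next lemma concerns the borderline case. Call $v \in V_\RR$ a \emph{hole} if its distance from $\Lambda$ is exactly $1$ and the nearest points of $\Lambda$ affinely span $V_\RR$.

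\begin{lemma}\label{lem: holes}
Let $(c,d)$ be a coprime pair such that $c \neq 0$ and $v = c^{-1}d$ is a hole. Then $(c,d)$ is the bottom row of an element of $\Gamma$, and every such element preserves $L$.
\end{lemma}

\begin{proof}
Put $h = |c|^2$ and $Y = c^*\Lambda c$, so that $Y/h$ is isometric to $\Lambda$. Let $g$ be the order of $v$ in $V/\Lambda$. Let $U$ be the set of unit vectors in $v + \Lambda$; it spans $V$. For $u \in U$ and $y \in V$, we claim that
    \begin{align}\label{eq: membership}
        y \in Y \quad \Longleftrightarrow \quad y,\ yu,\ uyu \in \OO.
    \end{align}
The forward implication holds because $cu \in \OO$. For the converse, write $y = c^*xc$, choose $p_1,p_2 \in \OO$ with $cp_1 + cup_2 = 1$, and expand $x = (cp_1 + cup_2)^*x(cp_1 + cup_2)$. All four terms lie in $\OO$, since $uy = (yu)^*$. Combining \eqref{eq: membership} with \eqref{eq: sandwich} gives
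    \begin{align}\label{eq: three facts}
        g\overline{u} \in Y, \qquad g\Lambda_u \subset Y, \qquad (Y,\overline{u}) \subset g\ZZ,
    \end{align}
where $\Lambda_u = \{z \in \Lambda : (z,\overline{u}) \in \ZZ\}$. For the last inclusion, note that $(y,\overline{u})u \in \Lambda$, so that the rational number $(y,\overline{u})$ has integral square.

We first show that $g = h$. Since $g\overline{u}/h \in Y/h$ has integral norm, $h$ divides $g$. Let $y_0 = c^*c/h$ be the unit vector in $Y/h$ corresponding to $1 \in \Lambda$, and choose $u \in U$ with $(y_0,\overline{u}) \neq 0$. This number is a multiple of $g/h$, and has absolute value at most $2$. So if $g \neq h$, then $g = 2h$ and $\overline{u} = \pm y_0$. In that case $(Y/h,y_0) \subset 2\ZZ$, whence $(\Lambda,1) \subset 2\ZZ$ and $\ZZ$ is an orthogonal summand of $\Lambda$. The points of $\Lambda$ nearest to $v$ do not all have the same real part, so $u$ has real part $\pm 1/2$. Then $u' = u \mp 1$ lies in $U$, and $(u,u') = 1$. This gives $(y_0,\overline{u'}) = \pm 1$, contrary to \eqref{eq: three facts}.

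Thus $\overline{c}d = hv \in \Lambda$, and so $\overline{d}c \in \Lambda$ as well. Multiplying $c\OO + d\OO = \OO$ on the left by $\overline{c}$ and by $\overline{d}$, we find that $\overline{c},\overline{d} \in \OO$.

Next, $Y/h$ contains $\Lambda_u + \ZZ\overline{u}$ and has the same covolume as $\Lambda$. Therefore $[\Lambda:\Lambda_u] = [Y/h : \Lambda_u] \geq h$, which means that $z \mapsto (z,h\overline{u})$ maps $\Lambda$ onto $\ZZ/h\ZZ$. Choose $\lambda \in \Lambda$ with $(\lambda,hu) \equiv 1 \pmod{h}$, and put $d_1 = c(u + \lambda) \in d + c\Lambda$. Then $|d_1|^2 = 1 + jh$ for an integer $j$, and
    \begin{align*}
        \begin{pmatrix} \overline{d_1}^{\,*} & j\overline{c}^{\,*} \\ c & d_1 \end{pmatrix} \in \Gamma.
    \end{align*}
The entries of this matrix and their conjugates lie in $\OO$, so it preserves $L$. The elements of $\Gamma$ with bottom row $(c,d)$ are obtained from it by multiplying on both sides by translations in $\Lambda$.
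\end{proof}

\section{The Fundamental Polyhedron:}

Let $W$ be the group generated by the reflections in the roots of $L$ of height $0$ and $1$. The roots of height $0$ are $(u,0,j)$ with $u \in R$ and $j \in \ZZ$, and their reflections generate the affine Weyl group $W_0$ of $R$. The roots of height $1$ are $r_\lambda = e_\lambda - e$ with $\lambda \in \Lambda$. They satisfy
    \begin{align*}
        (e_z,r_\lambda) = 1 - |z - \lambda|^2, \qquad (r_\lambda,r_{\lambda'}) = 2 - |\lambda - \lambda'|^2,
    \end{align*}
so the mirror of $r_\lambda$ is the unit hemisphere centered at $\lambda$.

Fix a closed alcove $\Delta \subset V_\RR$ of $W_0$ containing $0$. We call the outward roots of its faces \emph{walls}, and the roots $r_\lambda$ with $\lambda \in \Lambda \cap \Delta$ \emph{caps}. Let $\Pi$ be the set of walls and caps. Two points of $\Lambda$ at distance $1$ are exchanged by a reflection in $W_0$, so they do not both lie in $\Delta$. Hence distinct elements of $\Pi$ have non-positive, integral inner products.

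It follows that $\Pi$ bounds a Coxeter polyhedron $P$, which is a fundamental domain for $W$ \cite{Vinberg85}. We identify $P$ with the closed cone over it. We use the standard fact that if $w \in W$ and $y, wy \in P$, then $wy = y$ and $w$ is a product of reflections in elements of $\Pi$ orthogonal to $y$. In particular,
    \begin{align}\label{eq: orbit}
        \text{no point at distance at least $1$ from $\Lambda$ lies in $W\infty$.}
    \end{align}

Let $\Aut(P)$ be the stabilizer of $P$ in $O^+(L)$. The stabilizer of $e$ in $O^+(L)$ is $G_e = \Lambda \rtimes O(\Lambda)$, which normalizes $W$. Put
    \begin{align*}
        G = WG_e = W \rtimes \Aut(P)_e.
    \end{align*}
The next lemma is the argument of \cite[Section 4]{She}, in any dimension.

\begin{lemma}\label{lem: G}
The group $\EE$ acts as a finite-index subgroup of $G$, and $\gamma \in \Gamma$ lies in $\EE$ if and only if $\gamma\infty \in W\infty$. Every limit point of $G$ in $V_\RR$ is within distance $1$ of $\Lambda$. The index $[\Gamma:\EE]$ is finite if and only if $\mu(\Lambda) \leq 1$.
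\end{lemma}

\begin{proof}
Let $\psi \in W_0$ be the reflection $z \mapsto -\overline{z}$. Upper triangular matrices in $\Gamma$ act as elements of $G_e$. They generate $\EE$ together with $\smat{0}{-1}{1}{0}$, which acts as $s_{r_0}\psi$. So $\EE$ maps into $G$. By \eqref{eq: sandwich}, $\smat{u}{0}{0}{\overline{u}}$ acts as $s_u\psi$ for $u \in R$. Combining these with translations, we see that the image of $\EE$ contains $s_r\psi$ for every generator $s_r$ of $W$, and so contains all orientation-preserving elements of $W$. It also contains the translations $\Lambda$. Since $\psi$ fixes $\infty$, and $\EE$ contains the stabilizer of $\infty$ in $\Gamma$, the first sentence follows.

The region above all of the unit hemispheres is $W_0P$. If $p$ is a point of $P$, then $Gp$ meets this region only in $G_ep$, which lies in a horizontal plane. Thus $Gp$ cannot accumulate at a point at distance more than $1$ from $\Lambda$, and $G$ is not a lattice if $\mu(\Lambda) > 1$. If $\mu(\Lambda) \leq 1$, then the part of $W_0P$ over the Voronoi cell of $\Lambda$ is the convex hull of finitely many ordinary or ideal points. It has finite volume, so $G$ is a lattice.
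\end{proof}

\begin{lemma}\label{lem: roots}
If $r$ is a root of $L$ and $s_r$ preserves the limit set of $G$, then $s_r \in W$.
\end{lemma}

\begin{proof}
We may assume that $r$ has height $a \geq 2$, and we induct on $a$. Write $r = ae_z - e/a$. The point $z = s_r\infty$ is a limit point, so $|z - \lambda| \leq 1$ for some $\lambda \in \Lambda$. The integer $(r,r_\lambda) = a(1 - |z - \lambda|^2) + 1/a$ then lies between $1$ and $a$. So $s_{r_\lambda}r$ has height between $0$ and $a - 1$.
\end{proof}

\begin{theorem}\label{thm: reduction}
Suppose that $\gamma \in \Gamma \setminus \EE$ commensurates $\EE$. Then $R$ spans $V$, and $\gamma$ acts as $w\sigma$, where $w \in W$, $\sigma \in \Aut(P)$, $\sigma e \neq e$, and $\theta(\sigma) = 1$.
\end{theorem}

\begin{proof}
Call a boundary point a \emph{cusp} if it is fixed by a rank $n$ group of parabolic translations in $G$. Both $\gamma\infty$ and $\gamma^{-1}\infty$ are cusps.

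Let $v \neq \infty$ be a cusp with $e_v \in P$, and put $\Pi_v = \Pi \cap e_v^\perp$. The stabilizer of $e_v$ in $G$ is an extension of the reflection group of $\Pi_v$ by the finite group $\Aut(P)_{e,e_v}$. So this reflection group is cocompact on horospheres. Therefore $\Pi_v$ spans $e_v^\perp$ and is a disjoint union of affine diagrams. In each component some combination of the roots equals $e_v$, so each component contains a cap. In particular, $v$ is at distance exactly $1$ from $\Lambda$.

Consider the span of the $r_\lambda$ with $|v - \lambda| = 1$. It contains the caps in $\Pi_v$, and is stable under reflection in the walls in $\Pi_v$. By connectedness it contains every component of $\Pi_v$, so it is $e_v^\perp$. Dropping the last coordinate, we see that these $\lambda$ affinely span $V_\RR$. Thus $v$ is a hole.

Now represent $\gamma^{-1}\infty$ by a vector in $L$, and take a vector of least height in its $W$-orbit. This height is positive since $\gamma \notin \EE$. Reflection in $r_\lambda$ multiplies the height of $e_z$ by $|z - \lambda|^2$, so after applying $W_0$ our vector lies in $P$ and represents a hole. Since $\psi$ preserves holes, we can multiply $\gamma$ by an element of $\EE$ so that $\gamma^{-1}\infty = -c^{-1}d$ is a hole. By Lemma \ref{lem: holes}, $\gamma$ preserves $L$.

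As $\gamma$ also preserves the limit set of $G$, it normalizes $W$ by Lemma \ref{lem: roots}. So it acts as $w\sigma$ with $w \in W$ and $\sigma \in \Aut(P)$. Here $\theta(\sigma) = 1$, and $\sigma e \neq e$ by Lemma \ref{lem: G}. Finally, $\sigma\infty$ is a cusp, so the elements of $\Pi$ orthogonal to $\sigma e$ span $(\sigma e)^\perp$. Applying $\sigma^{-1}$, the walls span $e^\perp$, and so $R$ spans $V$.
\end{proof}

\section{Symmetries of the Polyhedron:}\label{section: symmetries}

Throughout this section, $R$ spans $V$. Then $\Pi$ is finite, and we view it as a graph with $-(r,r')$ edges between $r$ and $r'$. Degrees and neighbors are counted with multiplicity, and degrees are always taken in $\Pi$. Since $\Pi$ spans $L$, the group $\Aut(P)$ is the automorphism group of this graph. An automorphism fixes $e$ if and only if it preserves the set $S$ of caps.

We first describe the graph. Let $R_1,\ldots,R_k$ be the components of $R$. The walls form the corresponding affine diagrams $F_1,\ldots,F_k$, each a cycle or a tree. The sum of the vertices of $F_j$, weighted by the usual labels, is $e$. So each cap is joined to exactly one vertex of each $F_j$, and this vertex has label $1$. We call the walls that are joined to caps \emph{anchors}.

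The image of the translations $\Lambda$ in $\Aut(P)_e$ is the glue group $T = \Lambda/\ZZ R$, of order $\tau$. It acts simply transitively on $S$. The anchors in $F_j$ correspond to the projection $T_j$ of $T$ to the discriminant group of $R_j$. Each of them is joined to $\kappa_j = \tau/|T_j|$ caps, so it has degree
    \begin{align*}
        d_j = \kappa_j + 2 \ \text{ if $F_j$ is a cycle}, \qquad d_j = \kappa_j + 1 \ \text{ if $F_j$ is a tree}.
    \end{align*}

For $t \in T$, let $\nu(t)$ be the least value of $(x,x)$ on the coset $t$. It is the sum of the following contributions from the non-zero components of $t$ \cite[Chapter 4]{CS}:
    \begin{align*}
        A_{N-1}: \ \frac{i(N-i)}{N} \text{ for the class } [i], \qquad D_r: \ 1, \frac{r}{4}, \frac{r}{4}, \qquad E_6: \ \frac{4}{3}, \frac{4}{3}, \qquad E_7: \ \frac{3}{2}.
    \end{align*}
If $t \neq 0$, then $\nu(t)$ is an even integer, it is at least $4$, and the caps $0$ and $t$ are joined by $\nu(t)/2 - 2$ edges. Let $m$ be the number of edges from one cap to the others, so that caps have degree $d_0 = k + m$. Averaging $\nu$ over $T$, as in the Plotkin bound, gives
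    \begin{align}\label{eq: average}
        b_1 + \ldots + b_k = 4 - \frac{4 - 2m}{\tau},
    \end{align}
where $b_j$ is the average contribution of $T_j$. For $A_{N-1}$ we have $b_j = N(1 - |T_j|^{-2})/6$. For $D_r$ with $|T_j| = 4$ we have $b_j = (r + 2)/8$.

\begin{theorem}\label{thm: classification}
If some $\sigma \in \Aut(P)$ moves $e$, then $(R,\tau)$ is in Table \ref{tab: exceptions}, or is one of $(D_8^2,2)$, $(D_4^4,4)$, $(A_1^{16},32)$.
\end{theorem}

\begin{proof}
Put $f = \sigma e$ and $h = -(e,f)$. An isotropic vector in $L$ of height $1$ is some $e_\lambda$, and these do not lie in $P$, so $h \geq 2$. For $r \in \Pi$, the number $-(r,f)$ is $1$ if $r \in \sigma(S)$, and $0$ otherwise. Call a wall \emph{marked} if it lies in $\sigma(S)$. We have three constraints.
    \begin{enumerate}
        \item[(a)] In each $F_j$, the labels of the marked vertices add up to $h$. So each tree has a marked vertex, and each cycle has at least two. There are at most $\tau$ in total.
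        \item[(b)] Each component of the unmarked part of $F_j$ contains an anchor. Indeed, it is of finite type, so it is a proper part of some $\sigma(F_i)$. It has a neighbor there, which must be a cap.
        \item[(c)] A marked vertex is the image of a cap. So it has $k$ neighbors outside $\sigma(S)$, of degrees $d_1,\ldots,d_k$, and $m$ neighbors in $\sigma(S)$, of degree $d_0$.
    \end{enumerate}
By a \emph{thread} we mean a maximal path whose interior vertices have degree $2$. Its length is its number of edges.

\medskip\noindent\emph{Step 1: $k \geq 2$.} Suppose that $k = 1$. If $\tau = 1$, the only marked vertex has degree $1$ and label at least $2$. Then $R$ is $E_7$ or $E_8$, and $\Pi$ has no non-trivial automorphism. If $\tau > 1$, the condition $\nu \geq 4$ leaves two possibilities.

The first is $R = D_{16 + 8m}$ with $\tau = 2$. If $m = 0$, the caps are the ends of the unique longest path. If $m = 1$, they are the middle vertices of the unique thread of length $5$. If $m \geq 2$, they are the ends of the unique multiple edge. So $\sigma(S) = S$, a contradiction.

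The second is $R = A_{N-1}$, with anchors of degree $3$ joined by threads of length $N/\tau > 4$. A marked vertex has degree $2$ or $3$, so $m$ is $1$ or $2$. If $m = 1$, the caps are interior to threads of length $3$. If $m = 2$, all neighbors of a cap have degree $3$. No wall has either property.

\medskip\noindent\emph{Step 2: the anchors.} By (c), a marked vertex and all of its neighbors now have degree at least $2$. A marked non-anchor has $k \geq 2$ unmarked neighbors in $F_j$. These lie in different components of the unmarked part, where for a cycle we use (a). So by (b) it lies between two anchors. If $F_j$ has no marked non-anchor, then it has $h$ marked anchors. Either way, $T_j \neq 0$.

Suppose that $F_j$ is a tree with exactly two anchors. By (a) and (b), it has a marked non-anchor. The two anchors cannot be on the same fork of $\widetilde{D}_r$ with $r \geq 5$, as the part beyond that fork would violate (b). So every branch vertex is adjacent to a vertex of degree $1$, and is unmarked. Hence the marked non-anchor has degree $2$, and $d_0 = 2$.

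\medskip\noindent\emph{Step 3: $d_0 = 2$.} Here $k = 2$ and $m = 0$, so $\nu(t) = 4$ for all $t \neq 0$. The threads through caps and through marked vertices all have the same length $\ell$ and the same degrees at their ends.

First let $d_1 = d_2 = 2$, so that both $F_j$ are trees and $T \cong T_1 \cong T_2$. If $\tau = 2$, then $R$ is $D_{10}E_7$, or $D_rD_s$ with $r + s = 16$. In the latter case $\ell = 4$, while marked non-anchors lie on threads of lengths $r - 4$ and $s - 4$, so $R = D_8^2$. If $\tau = 3$, then $\nu = 8/3$, which is impossible. If $\tau = 4$, a contribution of $1$ from either component must be matched by $3$ from the other. Then $R = D_{12}^2$, and the third non-zero element has $\nu = 6$, which is also impossible.

Next let $d_1 = 2 < d_2$. Then $T \cong T_1$, and $\ell = 3$, $4$, or $5$ according as $R_1$ is $D_r$, $E_6$, or $E_7$. Moreover, $F_2$ contains a thread of length $\ell$. Suppose that $\kappa_2 > 1$. Then a non-zero element of $T$ is supported on $R_1$, so $R_1 = D_{16}$, $\tau = 4$, and $|T_2| = 2$. The non-zero class in $T_2$ contributes $3$, so $R_2$ is $A_{11}$ or $D_{12}$, and neither gives a thread of length $3$. So $\kappa_2 = 1$ and $F_2$ is a cycle of length $\tau\ell$. By (a), $\tau \geq 3$. The condition $\nu = 4$ on a generator of $T$ now gives $(A_{11}E_6,3)$ or $(A_{11}D_7,4)$.

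Finally let $d_1,d_2 \geq 3$, so that $\ell = 2$. Each $F_j$ is $\widetilde{D}_6$, $\widetilde{E}_6$, or a cycle in which every second vertex is an anchor. If $F_1$ is a tree, no non-zero element of $T$ is supported on it, so $\kappa_2 = 1$ and $F_2$ is a cycle. The element with second component $[2]$ then has $\nu < 3/2 + 2$, which is impossible. So both are cycles. Comparing the ends of threads gives $d_1 = d_2$. Put $\kappa = \kappa_j$ and $p = |T_j| \geq 2$. Then \eqref{eq: average} reads $p(6 - p) = 6/\kappa - 1$, so $(p,\kappa)$ is $(5,1)$ or $(6,6)$. In the second case $T = T_1 \times T_2$, which violates $\nu \geq 4$. The first is $(A_9^2,5)$.

\medskip\noindent\emph{Step 4: $d_0 \geq 3$ and some $d_j = 2$.} By Step 2, every tree is $\widetilde{E}_6$ with three anchors or $\widetilde{D}_r$ with four. Thus $\tau$ is $3$ or $4$, and $d_j = 2$ exactly when $F_j$ is a tree. A marked vertex in a tree must be a branch vertex. By (c), the number of its neighbors of degree $2$ equals the number of trees.

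If $\tau = 3$, we get $(E_6^3,3)$. If $\tau = 4$, there are four trees $\widetilde{D}_4$, or three trees $\widetilde{D}_r$ with $r \geq 6$, or two trees $\widetilde{D}_5$. The first case is $(D_4^4,4)$. In the second, $k = 3$ and \eqref{eq: average} says that the ranks add up to $18$, giving $(D_6^3,4)$. In the third, $d_0 = 3$ and \eqref{eq: average} requires one more component, a cycle with $b_j = 5/4$. It has $d_j = 3$ by (c), so $|T_j| = 4$, giving $(A_7D_5^2,4)$.

\medskip\noindent\emph{Step 5: $d_0,d_1,\ldots,d_k \geq 3$.} Now marked vertices and their neighbors all have degree at least $3$. This excludes $\widetilde{E}_6$. It also forces every vertex of a cycle to be an anchor of degree $d_0$, so all cycles have length $N = \tau/(d_0 - 2)$. Every tree is a $\widetilde{D}_r$ with four anchors, of degree $d = \tau/4 + 1$.

Suppose that there is a tree and $d \neq d_0$. The marked vertices in trees are then branch vertices of $\widetilde{D}_4$ or $\widetilde{D}_5$. Counting their neighbors of degree $d$, we find that $R$ is $D_4^4$, $D_5^2$, or $D_5^2A_{\tau - 1}$. In the first case \eqref{eq: average} gives $\tau = 4$, contrary to $d \geq 3$. In the others some non-zero element has $\nu < 5/2 + 1$.

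Suppose that there is a tree and $d = d_0$. Then marked vertices and their neighbors all have degree $d_0$, so every tree has a branch vertex of that degree. If $d_0 = 4$, then $\tau = 12$, $N = 6$, and the trees are $\widetilde{D}_4$. An element of order $3$ needs three cycles to reach $\nu \geq 4$, giving $(A_5^3D_4,12)$. If $d_0 = 3$, then $\tau = N = 8$. Each cycle has $b_j = 21/16$, so the number of cycles is even by \eqref{eq: average}. With two cycles we get $(A_7^2D_5,8)$. With none, \eqref{eq: average} gives two trees of total rank $26$ or three of total rank $22$. A non-zero element that vanishes on the largest tree is then supported in rank at most $14$, and has $\nu < 4$.

It remains to treat $R = A_{N-1}^k$, with $\tau = N\kappa$ and $\kappa = k + m - 2$. Every prime factor of $\kappa$ divides $N$. By \eqref{eq: average}, and since $2k \leq \tau$,
    \begin{align*}
        0 < \frac{12k}{\kappa} = 24N + 12 - k(N^2 - 1) \leq 6N.
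    \end{align*}
As $k \geq 2$, we have $N \leq 12$. The integer solutions $(N,k,\kappa)$ are
    \begin{gather*}
        (2,16,16),\ (3,9,9),\ (4,6,4),\ (5,5,5),\ (6,4,3),\ (7,3,1), \\
        (2,18,36),\ (2,19,76),\ (3,10,30),\ (4,7,28).
    \end{gather*}
The second row fails the condition on primes. The first gives the six remaining pairs.
\end{proof}

The three pairs of rank $16$ cannot come from $\Gamma$.

\begin{lemma}\label{lem: spinor}
Let $(R,\tau)$ be $(D_8^2,2)$, $(D_4^4,4)$, or $(A_1^{16},32)$. If $\sigma \in \Aut(P)$ moves $e$, then $\theta(\sigma) = 2$.
\end{lemma}

\begin{proof}
For $D_8^2$, the graph is the cycle $\ZZ/16\ZZ$ with leaves attached at $0,4,8,12$, and the caps are $2$ and $10$. Its automorphism group is generated by $x \mapsto -x$, which exchanges $\{2,10\}$ and $\{6,14\}$, and by $x \mapsto 4 - x$, which preserves both. The first exchanges two orthogonal copies of $\widetilde{E}_7$ and fixes the other vertices. The second does the same with $\widetilde{D}_8$. So on their $(-1)$-eigenspaces, $q$ is the form $(x,x)$ of $E_7$ and of $D_8$, respectively. Their spinor norms are therefore the determinants $2$ and $4$, which proves the claim.

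In the other two cases, we shall see that $\sigma$ exchanges $e$ and $f = \sigma e$, and that $h = 2$. So $\sigma$ acts on their span as the reflection in $e - f$, and $q(e - f) = 2$. It suffices to show that $\sigma$ has trivial spinor norm on $Z = \{e,f\}^\perp$. Note that $\theta$ is trivial on sign changes and on even permutations of an orthogonal basis with $q = 1$.

For $D_4^4$, the graph is $K_{4,4}$ with each edge cut in two. One side is $S$, the other consists of the centers of the $F_j$, and $\sigma$ exchanges them. The sixteen midpoints are an orthogonal basis of $Z$, and form a $4 \times 4$ array. Transposing the array and permuting its rows or columns are all even permutations, as required.

For $A_1^{16}$, the group $T$ is a binary $[16,5,8]$ code, so it is the Reed--Muller code of affine functions on $\FF_2^4$. All $32$ walls are marked, so $\sigma$ exchanges the walls and the caps. The walls project to a frame $\pm u_x$ in $Z$, where $x \in \FF_2^4$ and $q(u_x) = 1$. The caps project to the frame $\pm Hu_y$, where
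    \begin{align*}
        Hu_y = \frac{1}{4}\sum_x (-1)^{x \cdot y}u_x.
    \end{align*}
As $H$ is an involution, $H\sigma$ preserves both frames. So it is a signed permutation whose underlying permutation preserves the code. That permutation lies in the perfect group $AGL(4,\FF_2)$, so it is even. Finally, $H = (H_4 \otimes 1)(1 \otimes H_4)$ for a rational orthogonal $4 \times 4$ matrix $H_4$, so $\theta(H) = \theta(H_4)^8 = 1$.
\end{proof}

\section{Commensurators and Normalizers:}

We next check that the remaining pairs do have extra symmetry.

\begin{lemma}\label{lem: graphs}
For each lattice in Table \ref{tab: exceptions}, some $\sigma \in \Aut(P)$ moves $e$. For $E_6^3$, $A_2^9$, and $A_4^5$, it can be chosen to normalize $G$.
\end{lemma}

\begin{proof}
In every row, each non-zero glue word has $\nu = 4$ or $6$, so the lattice is even and has the stated root system. The description in Section \ref{section: symmetries} determines $\Pi$ from the glue. The $18$-cycle and the subdivided graphs are read off directly, and they visibly have automorphisms that move $S$. For $A_7D_5^2$, we get three octagons in cyclic order, with vertices $0,4$ of each joined to vertices $2,6$ of the next. One octagon contains no caps, so a cyclic shift moves $S$.

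Four more of the graphs are well known to be vertex-transitive \cite{BCN}. For $A_6^3$, we get the usual construction of the Coxeter graph from three heptagons. For $A_7^2D_5$, the graph is cubic of girth $8$ on $30$ vertices. For $A_5^4$, it is $5$-regular of girth $6$ on $42$ vertices. These parameters characterize the graphs named in the table. For $A_5^3D_4$, the vertices are the triples in $\{1,\ldots,7\}$, joined when disjoint. The triples meeting $\{5,6,7\}$ in $3$, $0$, $2$, and $1$ points are respectively the center of $\widetilde{D}_4$, its anchors, the caps, and the three hexagons.

For $A_3^6$, we get one of Shimada's QP-graphs. It maps onto the Petersen graph, with the caps forming four of the ten fibers, and every automorphism of the Petersen graph lifts to it \cite[Section 2]{Shimada}.

For $A_2^9$ and $A_4^5$, let $x$ and $y$ run over $\FF_3^2$ or $\FF_5$, and put $c = 1$ or $2$, respectively. The walls are pairs $(x,a)$ with $a$ a scalar, and $(x,a)$ is joined to $(x,a \pm 1)$. The caps are the functions $[y,b]: x \mapsto x \cdot y + b$, and $[y,b]$ is joined to $[y,b \pm c]$ and to each $(x, x \cdot y + b)$. Then $(x,a) \mapsto [x,ca]$, $[y,b] \mapsto (-cy,cb)$ is an automorphism $\sigma$ exchanging walls and caps. For $E_6^3$, let $\sigma$ exchange the caps with the three centers. In these three cases, $\sigma$ exchanges $S$ with a set that $\Aut(P)_e$ preserves. So it normalizes $\Aut(P)_e$, and hence $G$.
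\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: commensurator}]
Statement (1) follows from Theorems \ref{thm: reduction} and \ref{thm: classification} and Lemma \ref{lem: spinor}. In the exceptional cases, the commensurator acts inside $W \rtimes \Aut(P)$ and $\Aut(P)$ is finite, so it contains $\EE$ with finite index.

Suppose that $\sigma \in \Aut(P)$ moves $e$, but $\sigma T\sigma^{-1}$ fixes $e$. This group is transitive on $\sigma(S)$ and preserves the set of walls. So all $\tau$ elements of $\sigma(S)$ are walls. Each $F_j$ contains one of them, so the $F_j$ are permuted transitively. Hence they are isomorphic and $k$ divides $\tau$. In Table \ref{tab: exceptions}, this happens only for $E_6^3$, $A_2^9$, and $A_4^5$. Then $\sigma(S)$ consists of the three centers in the first case, and of all the walls in the other two. In particular, there is only one possibility for $\sigma e$.

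If $\gamma = w\sigma$ normalizes $\EE$ and is not in $\EE$, then it conjugates the translations into $G$, so $\sigma T\sigma^{-1}$ fixes $e$. We are thus in one of these three cases. Any two such elements have the same $\sigma e$, so they lie in the same coset of $\EE$ by Lemma \ref{lem: G}. This proves (2).

Finally, take $\Lambda$ from Table \ref{tab: exceptions}, let $\OO = \ZZ[\Lambda]$, and take $\sigma$ from Lemma \ref{lem: graphs}. In the eleven rows not listed in (2), $\sigma T\sigma^{-1}$ moves $e$. So $\sigma$ conjugates some translation to an element $g \notin G$. Translations act trivially on $L^\vee/L$, so $g$ lifts to $\Gamma \setminus \EE$ by Lemma \ref{lem: lifting}. It normalizes $W$, which has finite index in $G$, so the lift commensurates $\EE$.

In the other three rows, $O(\Lambda)$ maps onto the orthogonal group of $L^\vee/L$. For $E_6^3$ and $A_4^5$, the discriminant group has prime order, and its orthogonal group is $\pm 1$. For $A_2^9$, it is the space $T^\perp/T$ of binary quadratic forms over $\FF_3$. Its orthogonal group has order $48$, as does the image of $\{\pm 1\} \times GL(2,\FF_3)$. Using $\psi$ to correct the determinant, we can therefore lift some element of $\sigma G$ to $\Gamma$. The lift is not in $\EE$, and it normalizes $\EE$ because $\EE$ is the preimage of $G$ in $\Gamma$.
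\end{proof}

\section{The Range of Dimensions:}

It remains to decide for which $n$ we can have $\mu(\Lambda) \leq 1$. We use the following known result.

\begin{theorem}[{\cite{Nikulin, BM}}]\label{thm: cited}
Let $M$ be an even lattice of signature $(\rho - 1,1)$ with $\rho \geq 19$ that contains a root. Suppose that some non-zero isotropic vector has bounded inner products with the simple roots of $M$, where roots have norm $2$. Then either $M \cong \mathrm{II}_{17,1} \oplus A_1$, or $M \cong \mathrm{II}_{25,1}$ and there are infinitely many simple roots.
\end{theorem}

The case of finitely many simple roots is Nikulin's. The other case is the computer-assisted classification of Borcherds lattices in \cite{BM}; for Picard lattices of K3 surfaces it was obtained independently by Yu \cite{Yu}.

\begin{theorem}\label{thm: range}
There is a $*$-order with $\mu(\Lambda) \leq 1$ if and only if $n \leq 16$. There are finitely many such orders up to isomorphism.
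\end{theorem}

\begin{proof}
In this proof we use the norm $(x,x)$, so the condition is that the squared covering radius is at most $2$.

Suppose that this holds and $n \geq 17$. The limit set of $G$ is the whole boundary, so by Lemma \ref{lem: roots} $\Pi$ is the full set of simple roots of $L$. These have height at most $1$, so Theorem \ref{thm: cited} applies. If $L \cong \mathrm{II}_{25,1}$, then $\Lambda$ is a Niemeier lattice with a root. Its roots then span, so $\Pi$ is finite, a contradiction.

Otherwise $\Lambda$ has rank $17$ and determinant $2$, and the vectors in $\Lambda^\vee \setminus \Lambda$ have norm $1/2$ modulo $2$. One of them has norm at most $2$, hence exactly $1/2$. Therefore $\Lambda$ is $A_1 \oplus E_8^2$ or $A_1 \oplus D_{16}^+$. The squared covering radii of $A_1$ and $E_8$ are $1/2$ and $1$, and the point $((1/2)^8,0^8)$ has squared distance $2$ from $D_{16}^+$. So both lattices have squared covering radius at least $5/2$, another contradiction.

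For $n \leq 16$, the covolume of $\Lambda$ is bounded. So there are finitely many choices of $\Lambda$, and of the root $1$ in it. Each $\OO$ lies between $\ZZ[\Lambda]$ and its dual under the trace form, which proves finiteness.

For existence, we only need an even lattice with a root. For $n \leq 12$ and $n = 16$, take
    \begin{align*}
        A_1,\ A_2,\ A_3,\ D_4,\ldots,D_8,\ E_8 \oplus A_1,\ E_8 \oplus A_2,\ E_8 \oplus A_3,\ E_8 \oplus D_4,\ E_8^2.
    \end{align*}
These work because the squared covering radii of $A_2$, $A_3$, and $D_r$ are $2/3$, $1$, and $r/4$ \cite[Chapter 4]{CS}. For $n = 15$, $14$, and $13$, take the sublattices of $D_{16}^+ \subset \RR^{16}$ cut out by
    \begin{align*}
        x_{15} = x_{16}; \qquad x_{13} = x_{14},\ x_{15} = x_{16}; \qquad x_{13} = x_{14} = x_{15} = x_{16}.
    \end{align*}
Let $p = 14$, $12$, $12$ be the number of unconstrained coordinates, and let $x$ be a point in the span of the lattice. Each block of equal coordinates can be negated or shifted by an integer, so we may assume that $0 \leq x_i \leq 1/2$ for $i > p$. Using the affine Weyl group of $D_p$, we may also assume that $x_1 \geq \ldots \geq x_{p-1} \geq |x_p|$ and $x_1 + x_2 \leq 1$. Put
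    \begin{align*}
        \varepsilon = \max(0,x_1 - \tfrac{1}{2}), \qquad \eta = \max(0,-x_p), \qquad \delta = \eta - \varepsilon, \qquad \rho = \eta + \varepsilon.
    \end{align*}
Then $\eta \leq x_i \leq 1/2 - \varepsilon$ for $1 < i < p$, and $|\delta| \leq \rho \leq 1/2$. Let $z_i = x_i - 1/4$ and $\phi(z) = z^2 - \delta z$. The squared distance from $x$ to the nearer of the lattice points $0$ and $(1/2,\ldots,1/2)$ is
    \begin{align*}
        1 + \sum z_i^2 - \frac{1}{2}\left|\sum z_i\right| \leq 1 + \sum \phi(z_i).
    \end{align*}
By convexity,
    \begin{align*}
        \phi(z_1) &\leq (\tfrac{1}{4} + \varepsilon)(\tfrac{1}{4} + 2\varepsilon - \eta), & \phi(z_i) &\leq (\tfrac{1}{4} - \varepsilon)(\tfrac{1}{4} - \eta) \quad (1 < i < p), \\
        \phi(z_p) &\leq (\tfrac{1}{4} + \eta)(\tfrac{1}{4} + 2\eta - \varepsilon), & \phi(z_i) &\leq \tfrac{1}{16} + \tfrac{1}{4}|\delta| \quad (i > p).
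    \end{align*}
Adding these, and then using $p \geq 12$ and $|\delta| \leq \rho \leq 1/2$, we get
    \begin{align*}
        4\left(\sum \phi(z_i) - 1\right) &\leq p\rho^2 - (p - 4)\rho - (p - 8)\delta^2 + (16 - p)|\delta| \\
        &\leq 12\rho^2 - 8\rho + 4|\delta|(1 - |\delta|) \leq 4\rho(2\rho - 1) \leq 0.
    \end{align*}
So the squared distance is at most $2$.
\end{proof}

We now have everything needed for the dichotomy.

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $\mu(\Lambda) > 1$, then $\EE$ has infinite index by Lemma \ref{lem: G}, so $\OO$ is not semi-Euclidean by Lemma \ref{lem: algorithm}. By Theorem \ref{thm: commensurator}, $\EE$ has index at most $2$ in its normalizer, so it is not normal.

If $\mu(\Lambda) \leq 1$, then $\EE$ has finite index, so its commensurator is $\Gamma$. Theorem \ref{thm: range} gives $\Dim \leq 17$, and then Theorem \ref{thm: commensurator} gives $\Gamma = \EE$. Let $(c,d)$ be a coprime pair with $c \neq 0$, and suppose that $v = c^{-1}d$ is at distance $1$ from $\Lambda$. This is the greatest possible distance, so $v$ is a vertex of a Voronoi cell, and hence a hole. By Lemma \ref{lem: holes}, $(c,d)$ is the bottom row of some $\gamma \in \Gamma = \EE$. Then $-v = \gamma^{-1}\infty \in W\infty$, contrary to \eqref{eq: orbit}. So $|v - \lambda| < 1$ for some $\lambda \in \Lambda$, which is to say that $|d - c\lambda|^2 < |c|^2$.

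The last sentence of the theorem is Theorem \ref{thm: range}.
\end{proof}

\begin{remark}
The dichotomy itself does not depend on any computer calculation. If $\mu(\Lambda) \leq 1$ and $\Gamma \neq \EE$, then $\Pi$ is finite and $n \geq 17$, so Nikulin's part of Theorem \ref{thm: cited} already gives the contradiction.
\end{remark}

\section{Open Questions and Discussion:}\label{section: open questions}

One feature of the low-dimensional theorem has no counterpart above, namely its tables.

\begin{problem}
What is the complete list of semi-Euclidean orders for $\Dim \leq 17$?
\end{problem}

\begin{remark}
By Theorem \ref{thm: main}, they are exactly the $*$-orders containing $\ZZ[\Lambda]$ for an even lattice $\Lambda$ that has a root and covering radius at most $\sqrt{2}$ in the usual normalization. Nebe \cite{Nebe} listed the even lattices for which the inequality is strict. For the others, the proof of Theorem \ref{thm: range} shows that $L$ has finitely many simple roots or is a Borcherds lattice, so what remains is a finite computation.
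\end{remark}

\begin{problem}
Is there a proof of Theorem \ref{thm: classification} without cases?
\end{problem}

\begin{remark}
Semi-Euclidean orders stop at $\Dim = 17$, and finite extensions of $\EE$ inside $\Gamma$ begin at $\Dim = 18$. Our proof of the dichotomy works because these ranges do not overlap, but it does not explain why they are adjacent. Each root system in Table \ref{tab: exceptions} is obtained from that of a Niemeier lattice by deleting components, which suggests looking for an explanation in the Leech lattice.
\end{remark}

\end{document}
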